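# The point spectrum of rotated odometers

Claude

*Autonomous unpublished manuscript*

**Abstract.** A rotated odometer is the composition of the von Neumann–Kakutani map with a permutation of finitely many equal intervals. We determine all eigenvalue groups of rotated odometers that are ergodic for Lebesgue measure. Each of these groups is realized by minimal, uniquely ergodic examples arbitrarily close to the von Neumann–Kakutani map. In particular, weakly mixing rotated odometers exist, which answers a question of Bruin and Lukina. We also determine which odometers are factors of minimal subsystems, and we extend the Bratteli–Vershik model of Bruin and Lukina to all slopes.

## 1. Introduction

Let $I=[0,1)$ and let $\lambda$ be Lebesgue measure. Intervals are closed on the left and open on the right, and $\|x\|$ is the distance from $x$ to $\mathbb Z$. The von Neumann–Kakutani map is the bijection $\mathfrak a:I\to(0,1)$ given by
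$$\mathfrak a(x)=x-1+3\cdot2^{-n},\qquad x\in[1-2^{1-n},1-2^{-n}),\quad n\ge1 .$$
For a finite interval exchange transformation (IET) $T$ of $I$, put $F_T=\mathfrak a\circ T$. For a permutation $\pi\in S_q$ of $\{0,\dots,q-1\}$, let $R_\pi$ translate the *cell* $[j/q,(j+1)/q)$ onto cell number $\pi(j)$. The map $F_\pi=\mathfrak a\circ R_\pi$ is a *rotated odometer*.

Bruin and Lukina [BL1] realized these maps as Poincaré maps of flows of rational slope on translation surfaces of finite area and infinite genus. They showed that, after countably many points are doubled, the aperiodic part of $F_\pi$ is a Bratteli–Vershik system. It has a unique minimal subsystem $I^*_{\min}$, which is uniquely ergodic.

We write an eigenvalue $e^{2\pi i\theta}$ additively, as $\theta\in\mathbb R/\mathbb Z$. Let $E_{\min}(\pi)$ be the eigenvalue group of $I^*_{\min}$. When $\lambda$ is ergodic, let $E(\pi)$ be the eigenvalue group of $(I,F_\pi,\lambda)$. For integers $n,m\ge1$ put
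$$\Gamma_{n,m}=\tfrac1n\mathbb Z[1/m]\,/\,\mathbb Z .$$
These are exactly the subgroups of $\mathbb Q/\mathbb Z$ that involve finitely many primes. The group $\Gamma_{n,1}$ is cyclic of order $n$, and $\Gamma_{1,m}$ is the eigenvalue group of the $m$-adic odometer.

### Previous results

To my knowledge, the best earlier results on these groups are the following.

* There are two permutations in $S_5$ with $E(\pi)=\Gamma_{1,2}$ and $E(\pi)=\Gamma_{4,1}$ respectively [BL1, Theorem 1.8].
* For infinitely many $\pi$, the minimal subsystem has the dyadic odometer as a factor. For infinitely many others it does not, and it is not weakly mixing [BL1, Theorem 1.7].
* If $q$ is a power of $2$, the minimal subsystem is measurably isomorphic to an adding machine [BL2].

Bruin and Lukina ask for a Bratteli–Vershik model for irrational slopes, for a criterion for a dyadic odometer factor, and whether weak mixing can occur [BL1, Problems 1.9–1.11]. Their later paper [BL3] studies skew products and discrepancy. Fougeron and Schmidhuber [FS] develop Rauzy–Veech induction for infinite IETs and prove that unique ergodicity is Baire generic among tail-reversing IETs. Their genericity theorem varies infinitely many lengths, so it does not apply to the family considered here.

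### New results

**Theorem A.**

1. *If $\lambda$ is ergodic for $F_\pi$, then $E(\pi)$ is $\Gamma_{n,1}$ or $\Gamma_{n,2}$ for some $n\ge1$.*
2. *Conversely, let $\Gamma$ be any of these groups, let $F_{\pi^0}$ be a rotated odometer without periodic points (for example $\mathfrak a$), and let $\varepsilon>0$. Then there is a permutation $\pi$ such that every forward orbit of $F_\pi$ is uniformly distributed in $I$, and*
$$E(\pi)=E_{\min}(\pi)=\Gamma,\qquad \lambda\{F_\pi\ne F_{\pi^0}\}<\varepsilon .$$

The case $\Gamma=\{0\}$ gives rotated odometers that are minimal, uniquely ergodic and weakly mixing. This answers both parts of Problem 1.11. An explicit example is the permutation in $S_{30}$ whose values $\pi(0),\dots,\pi(29)$ are
$$\begin{gathered}0,1,2,3,4,5,6,7,29,9,10,11,12,13,14,\\ 21,8,26,27,22,23,24,25,28,15,16,17,18,19,20.\end{gathered}\tag{1}$$

**Theorem B.**

1. *For every $\pi$, the torsion subgroup of $E_{\min}(\pi)$ is $\Gamma_{n,m}$ for some $n,m\ge1$.*
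2. *For all $n,m\ge1$ there is a $\pi$ with $E_{\min}(\pi)=\Gamma_{n,m}$. If $n=1$, then $R_\pi$ can be taken to exchange only three intervals.*

Thus an odometer is a factor of some $I^*_{\min}$ if and only if it involves finitely many primes. Every such odometer, for instance the triadic one, occurs as the maximal equicontinuous factor.

**Theorem C.** *Let $T$ be any IET of $d$ intervals. There is a decreasing sequence of finite unions of intervals $Y_k$, with intersection $Y\ni0$, such that:*

1. *$F_T$ restricts to a finite interval exchange of $I\setminus Y_k$.*
2. *There is an explicit ordered Bratteli diagram, with at most $d+k$ vertices at level $k$ and with unique minimal and maximal paths, and a Borel injection of $Y$ into its path space. The injection omits only countably many paths and conjugates $F_T$ to the Vershik homeomorphism. This homeomorphism is aperiodic and has a unique minimal set.*
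3. *If $T(x)=R_\pi(x+\alpha \bmod 1)$ with $\alpha$ irrational, then $Y=I$.*

On each surface of [BL1, Theorem 1.1], the Poincaré map in any upward direction has the form $F_T$. On the Loch Ness monster of [BL1, §2.1], $T$ is a rotation. So Theorem C solves Problem 1.9 for every irrational slope.

The main new ingredients are two explicit families of self-similar maps (Lemmas 4.1 and 6.1), combined with the freedom to prescribe return times (Lemma 2.1). The renormalization comes from [BL1]. The eigenvalue tests are standard [Ho, FMN, BKMS], and obtaining weak mixing from two heights that differ by one is Chacon's idea [Ch].

Proposition 5.2 also gives the criterion requested in Problem 1.10, but this is only a specialization of a known criterion for substitutions [Du]. We do not classify the irrational eigenvalues of minimal subsystems, and we make no claim about ergodicity for irrational slopes.

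## 2. Renormalization and towers

We use the renormalization of [BL1, Proposition 5.11], one binary scale at a time.

Let $L_k=[0,2^{-k})$. Let $\mathfrak a_k$ agree with $\mathfrak a$ on $[0,1-2^{-k})$ and translate $[1-2^{-k},1)$ onto $L_k$. Then $\mathfrak a_k$ permutes the dyadic intervals of length $2^{-k}$. Write $F=F_T$ and $G_k=\mathfrak a_k\circ T$. The formula for $\mathfrak a$ gives
$$F(x)=\begin{cases}G_k(x),&G_k(x)\notin L_k,\\ 2^{-k}\mathfrak a(2^kG_k(x)),&G_k(x)\in L_k.\end{cases}\tag{2}$$

Let $T_k$ be the first return map of the finite IET $G_k$ to $L_k$, rescaled to $I$. By (2), the maps $F$ and $G_k$ have the same return times to $L_k$, and the rescaled first return map of $F$ to $L_k$ is $F_{T_k}$. It follows that $T_{k+1}=(T_k)_1$.

Now let $T=R_\pi$ with $\pi\in S_q$. Then $G_k$ permutes $q2^k$ equal cells, so $T_k=R_{\pi_k}$ for some $\pi_k\in S_q$. Let $J_{k,j}$, $0\le j<q$, be the cells in $L_k$, and let $h_k(j)$ be their return times. The *floors* $F^tJ_{k,j}$, $0\le t<h_k(j)$, are distinct cells. They form the *towers of level $k$*. A cycle of cells of $G_k$ that misses $L_k$ consists of periodic points of $F$.

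**The one-step rule.** Cut $I$ into $2q$ half-cells. Half-cell $j$ lies in cell $i=\lfloor j/2\rfloor$, and $R_\pi$ moves it to half-cell
$$\tilde\pi(j)=j+2(\pi(i)-i).$$
Since $\mathfrak a_1$ swaps the two halves of $I$, we compute $\pi_1$ as follows:

> Start at $j<q$. While $\tilde\pi(j)<q$, replace $j$ by $\tilde\pi(j)+q$. Then output $\tilde\pi(j)-q$.

Let the word $\chi_\pi(j)$ list the cells containing the successive half-cells visited, including the starting one. Let $M_\pi$ be the matrix whose $(j,i)$ entry counts the letter $i$ in $\chi_\pi(j)$. Then
$$h_{k+1}=M_{\pi_k}h_k .$$
Over the $q$ runs of the rule, each half-cell is visited at most once, and an unvisited half-cell consists of periodic points. If all are visited, every column of $M_\pi$ has sum $2$.

Since $S_q$ is finite, $\pi_{k_0+p_0}=\pi_{k_0}$ for some $k_0\ge 0$ and $p_0\ge1$. Let $\chi$ be the composite substitution over this period, and let $W$ be its matrix. Then
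$$h_{k_0+\ell p_0}=W^\ell h_{k_0}\qquad(\ell\ge0).\tag{3}$$

**Lemma 2.1 (prescribed return times).** *Let $\sigma\in S_q$, and let $h(0),\dots,h(q-1)$ be positive integers with sum at most $q2^k$. There is $\pi\in S_{q2^k}$ such that $(R_\pi)_k=R_\sigma$ and the $j$-th of the $q$ cells of $L_k$ has return time $h(j)$.*

*Suppose in addition that the sum equals $q2^k$, and that $\pi^0\in S_{q2^k}$ is such that $F_{\pi^0}$ has no periodic points. Then $\pi$ can be chosen to differ from $\pi^0$ on at most $3q$ symbols.*

*Proof.* List the cells outside $L_k$ in some order. Cut from this list $q$ consecutive, possibly empty, strings of lengths $h(j)-1$. Let $G$ move cell $j$ of $L_k$ through the $j$-th string and then onto cell $\sigma(j)$, and let $G$ fix all unused cells. Define $R_\pi=\mathfrak a_k^{-1}\circ G$.

For the second claim, every cycle of $G^0=\mathfrak a_k\circ R_{\pi^0}$ meets $L_k$. So the cells outside $L_k$ form at most $q$ orbit segments of $G^0$. Make the list by writing these segments one after another. Then $G=G^0$ except possibly on the cells of $L_k$, the last cells of the segments, and the last cells of the strings. ∎

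## 3. Proof of Theorem A(1)

**Lemma 3.1.** *Let $\lambda$ be ergodic for $F=F_\pi$ and let $\theta\in E(\pi)$. Let $J_\ell$ be intervals with $\lambda(J_\ell)\to0$, such that $F^tJ_\ell$, $0\le t<H_\ell$, are disjoint translates of $J_\ell$. Suppose that intervals $J'_\ell\subset J_\ell$ and integers $n_\ell\ge1$ satisfy*
$$F^{n_\ell}J'_\ell\subset J_\ell,\qquad \inf_\ell H_\ell\,\lambda(J'_\ell)>0 .$$
*Then $\|n_\ell\theta\|\to0$.*

*Proof.* Let $f$ be an eigenfunction for $\theta$ with $|f|=1$. Given $\varepsilon>0$, choose a uniformly continuous $\varphi$ with $\int|f-\varphi|\,d\lambda<\varepsilon$. Put $U_\ell=\bigcup_{t<H_\ell}F^tJ'_\ell$. For $x\in U_\ell$, the points $x$ and $F^{n_\ell}x$ lie in the same translate of $J_\ell$. Hence
$$|e^{2\pi in_\ell\theta}-1|\,\lambda(U_\ell)=\int_{U_\ell}|f\circ F^{n_\ell}-f|\,d\lambda\le2\varepsilon+o(1).$$
Since $\lambda(U_\ell)=H_\ell\lambda(J'_\ell)$ is bounded below, the claim follows. ∎

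**Lemma 3.2.** *Let $P$ be an integer $d\times d$ matrix whose inverse has operator norm less than $1$. If $x\in\mathbb R^d$ and $P^\ell x\to0$ modulo $\mathbb Z^d$, then $P^\ell x\in\mathbb Z^d$ for large $\ell$.*

*Proof.* Write $P^\ell x=z_\ell+\epsilon_\ell$ with $z_\ell\in\mathbb Z^d$ and $\epsilon_\ell\to0$. The integer vector $\epsilon_{\ell+1}-P\epsilon_\ell$ tends to zero, so it vanishes eventually. Since $P$ expands, $\epsilon_\ell=0$ eventually. ∎

Assume that $\lambda$ is ergodic. Then there is no interval of periodic points, so the columns of $W$ sum to $\rho=2^{p_0}$. Thus $W/\rho$ is a stochastic matrix. After replacing $p_0$ by a multiple, $(W/\rho)^\ell$ converges to a nonzero, nonnegative projection $\Pi$. Its trace is positive, so we can choose $i$ with $\Pi_{ii}>0$.

Write $v_\ell=W^\ell h_{k_0}$ and $J_\ell=J_{k_0+\ell p_0,\,i}$. Then $\rho^{-\ell}v_\ell$ converges to a nonnegative vector whose $i$-th entry is positive.

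Choose $r$ with $(W^r)_{ii}\ge2$, and fix two occurrences of $i$ in $\chi^r(i)$. They correspond to two passages of the tower over $J_{\ell+r}$ through $J_\ell$. Let $J'_\ell$ be the floor at the first passage, and let $n_\ell$ be the time between the two passages. Then $n_\ell=u\cdot v_\ell$ for a fixed nonnegative integer vector $u$ with $u_i\ge1$. Therefore
$$\rho^{-\ell}n_\ell\to c>0 .$$
Also $v_\ell(i)\lambda(J'_\ell)$ is bounded below. By Lemma 3.1, $\|n_\ell\theta\|\to0$ for every $\theta\in E(\pi)$.

Since $(W/\rho)^\ell$ is bounded, the minimal polynomial of $W$ is $(x-\rho)Q(x)$, where $Q=\sum_t a_tx^t\in\mathbb Z[x]$ and $Q(\rho)\ne0$. Consequently
$$\sum_ta_tn_{\ell+t}=C\rho^\ell$$
for an integer $C$ independent of $\ell$. Dividing by $\rho^\ell$ and passing to the limit gives $C=cQ(\rho)\ne0$.

Thus $\|C\rho^\ell\theta\|\to0$, and Lemma 3.2 gives $C\theta\in\mathbb Z[1/2]$. So $E(\pi)\subset\Gamma_{|C|,2}$. Every subgroup of $\Gamma_{|C|,2}$ has the form $\Gamma_{n,1}$ or $\Gamma_{n,2}$. ∎

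## 4. Proof of Theorem A(2)

### 4.1. A family of fixed points of the renormalization

Let $N\ge4$ be even, and put
$$q=2^N-1,\qquad r=q/3,\qquad H=2^{N-1}.$$
Divide the symbols into classes, and define $\sigma$ by the following table.

| class | symbols $j$ | $\sigma(j)-j$ |
|---|---|---|
| $A$ | $j=0$ | $H-2$ |
| $B_i$, $0\le i\le N-2$ | $2^i\le j<2^{i+1}$ | $q-3\cdot2^i$ |
| $C$ | $j=H$ | $H-2$ |
| $D$ | $H<j<q$ | $-H-1$ |

The images of $D,A,B_{N-2},\dots,B_0,C$ tile $\{0,\dots,q-1\}$ in this order, so $\sigma\in S_q$. If a vector $b\in\mathbb Z^q$ is constant on classes, we write $b_A,b_i,b_C,b_D$ for its values on $A,B_i,C,D$.

**Lemma 4.1.** *We have $\sigma_1=\sigma$. The matrix $M=M_\sigma$ is primitive and has column sums $2$. If $b$ is constant on classes, then so is $b'=Mb$, and*
$$\begin{aligned}
b'_A&=b_A+(r-1)b_D+b_{N-2}, & b'_i&=b_{i-1}\quad(1\le i\le N-2),\\
b'_0&=b_A+(r-1)b_D+b_C, & b'_D&=b_{N-2},\\
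b'_C&=b_{N-2}+(r-1)b_D+b_C .
\end{aligned}\tag{4}$$

*Proof.* Apply the one-step rule. If $j\in B_i$ with $i\ge1$, then half-cell $j$ lies in a cell of class $B_{i-1}$. The rule stops at once, with output
$$j+2(q-3\cdot2^{i-1})-q=\sigma(j).$$
If $j\in D$, then half-cell $j$ has class $B_{N-2}$. The rule stops at once, with output $j+q-3H=\sigma(j)$.

It remains to treat $j=0,1,H$. These half-cells have classes $A,A,B_{N-2}$, and the first step takes them to $2q-3,2q-2,2q-1$ respectively. The half-cells of class $D$ are those with $q+3\le j<2q$, and on them the rule replaces $j$ by $j-3$. After $r-1$ such steps, the three runs reach $q,q+1,q+2$. These half-cells have classes $B_{N-2},C,C$, and they give the outputs
$$H-2=\sigma(0),\qquad q-2=\sigma(1),\qquad q-1=\sigma(H).$$
This proves $\sigma_1=\sigma$ and (4). These three runs visit all the half-cells $q,\dots,2q-1$, so the column sums are $2$.

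Draw an arrow $j\to i$ when $i$ occurs in $\chi_\sigma(j)$. We always have $j\to\lfloor j/2\rfloor$. So every symbol leads to $0$, and $0\to0$. Next, $0\to H-1$, repeated halving leads from $H-1$ to $1$, and $1\to H$. The symbols $0,1,H$ together have arrows to all symbols from $H-1$ to $q-1$, and halving these reaches all the others. Hence $M$ is primitive. ∎

**Lemma 4.2.** *Let $h\in\mathbb Z^q$ be positive with sum $q2^k$, and let $\pi$ be obtained from $\sigma$ and $h$ by Lemma 2.1. Then every forward orbit of $F_\pi$ is uniformly distributed. Moreover:*

(a) *If $\theta\in E(\pi)$, then $\theta M^\ell h\to0$ modulo $\mathbb Z^q$.*

(b) *If an integer $d\geq 1$ divides all entries of some $M^\ell h$, then $1/d\in E(\pi)$.*

*Proof.* Cut $L_{k+\ell}$ into $q$ equal cells. The towers over them have heights $M^\ell h$, whose sum is $q2^{k+\ell}$. So their floors are exactly the $q2^{k+\ell}$ equal cells of $I$.

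By the Perron–Frobenius theorem, $2^{-t}(M^t)_{ji}$ tends to a positive limit that does not depend on $i$. Let $K$ be a floor of tower $i$ of level $k+\ell$. The proportion of floors of tower $j$ of level $k+\ell+t$ that lie in $K$ is
$$\frac{(M^t)_{ji}}{(M^{t+\ell}h)_j}\ \xrightarrow[t\to\infty]{}\ \frac1{q2^{k+\ell}}=\lambda(K).$$
After an initial segment, every forward orbit is a concatenation of passages through the towers of level $k+\ell+t$. So every forward orbit is uniformly distributed. In particular, $\lambda$ is the only invariant probability measure, and it is ergodic.

For (a), let $J_\ell$ be the first cell of $L_{k+\ell}$. It contains $L_{k+\ell+N}$, since $2^N>q$. Apply Lemma 3.1, with $J'_\ell$ the $j$-th cell of $L_{k+\ell+N}$ and $n_\ell=(M^{\ell+N}h)_j$. The required lower bound holds because $2^{-\ell}(M^\ell h)_0$ has a positive limit.

For (b), the function equal to $e^{2\pi it/d}$ on the $t$-th floor of every tower of level $k+\ell$ is an eigenfunction. ∎

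For these maps the orbit of $0$ is dense. Hence $I^*_{\min}$ is the whole system, its invariant measure is $\lambda$, and $E_{\min}(\pi)=E(\pi)$.

### 4.2. Choosing the heights

Let $\pi^0\in S_{q_0}$, and let $\Gamma$ be $\Gamma_{n,1}$ or $\Gamma_{n,2}$. In the second case we may assume that $n$ is odd.

Choose $N$ so that the odd part of $9nq_0$ divides $q=2^N-1$. Then $N$ is even, and every prime dividing $q$ also divides $r$. Choose $k$ so large that $n$ and $q_0$ divide $q2^k$, that $2^k>n$, and that $3\cdot2^{-k}<\varepsilon$. By subdividing cells, regard $\pi^0$ as an element of $S_{q2^k}$.

We take $h=nb$, where $b$ is a positive integer vector, constant on classes, with sum $q2^k/n$. Lemma 2.1 then gives $\pi$ with
$$\lambda\{F_\pi\ne F_{\pi^0}\}\le3\cdot2^{-k}<\varepsilon .$$
It remains to choose $b$ so that $E(\pi)=\Gamma$.

**The group $\Gamma_{n,1}$.** Put $b_A=2$ and $b_0=q2^k/n-q$, and let all other values be $1$. By Lemma 4.2(b), $1/n\in E(\pi)$. By (4), the difference $b_A-b_C$ is preserved by $M$. Hence
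$$(M^\ell h)_A-(M^\ell h)_C=n\qquad\text{for all }\ell .$$
By Lemma 4.2(a), every $\theta\in E(\pi)$ satisfies $n\theta\in\mathbb Z$. Thus $E(\pi)=\Gamma_{n,1}$.

The permutation (1) is an instance of Lemma 2.1 with $N=4$ and $k=1$. Its heights are $3$ on $B_0$, $1$ on $C$, and $2$ elsewhere. The heights on $A$ and $C$ differ by $1$, so the same argument shows that it is weakly mixing.

**The group $\Gamma_{n,2}$, with $n$ odd.** Put
$$b_A=b_0=b_C=1+\frac{r}{n}(2^k-n),$$
and let all other values be $1$. Since $N$ is even, $b$ belongs to the lattice $\Lambda$ of integer vectors that are constant on classes and satisfy
$$b_A=b_C=\sum_{i=0}^{N-2}(-1)^ib_i .$$
For any vector in $\Lambda$, formula (4) gives $b'_A=b'_C$ and
$$\sum_{i=0}^{N-2}(-1)^ib'_i=2b_A+(r-1)b_D-(b_A-b_{N-2})=b'_A .$$
So $M\Lambda\subset\Lambda$.

On $\Lambda$, the entry $b'_0=2b_A+(r-1)b_D$ is even, because $r$ is odd. The entries $b_0,\dots,b_{N-2},b_D$ shift by one place at each step. After $N$ steps they are all even, and then so are $b_A$ and $b_C$. Thus $M^N\Lambda\subset2\Lambda$. Hence $n2^t$ divides $M^{Nt}h$ for every $t$, and $\Gamma_{n,2}\subset E(\pi)$.

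Conversely, let $\theta\in E(\pi)$. Summing the coordinates in Lemma 4.2(a) gives $\|q2^{k+\ell}\theta\|\to0$, so $q\theta\in\mathbb Z[1/2]$ by Lemma 3.2. In particular $\theta$ is rational, and so $n\theta M^\ell b\in\mathbb Z^q$ for large $\ell$.

Suppose that an odd prime $p$ divides the denominator of $n\theta$. Then $p\mid q$, hence $p\mid r$, and $M^\ell b\equiv0\pmod p$ for large $\ell$. But $M$ is injective modulo $p$ on vectors that are constant on classes. Indeed, suppose $Mx\equiv0$. The right column of (4) gives $x_i\equiv0$ for all $i$. The rows for $A$ and $C$ then give $x_A\equiv x_C\equiv x_D$, and the row for $B_0$ gives $x_D\equiv0$.

Therefore $b\equiv0\pmod p$, which contradicts $b_D=1$. So $n\theta\in\mathbb Z[1/2]$, and $E(\pi)=\Gamma_{n,2}$. ∎

## 5. Proof of Theorem B(1), and a criterion for odometer factors

We use the following facts from [BL1, §§4–5 and Theorem 1.6].

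* $I^*_{\min}$ is a minimal Cantor system, and it is the closure of the forward orbit of $0$.
* The intervals $L_k$ correspond to clopen sets $L_k^*$ that shrink to the point $0$.
* $I^*_{\min}$ is conjugate to a primitive substitution subshift or to an odometer. By Host's theorem [Ho], all its measurable eigenvalues therefore have continuous eigenfunctions.

Put
$$\mathcal T_k=\{t\ge1:F_\pi^t(0)\in L_k\},\qquad d_k=\gcd\mathcal T_k .$$
Note that $d_k$ divides $d_{k+1}$.

**Lemma 5.1.** *If $\theta\in E_{\min}(\pi)$, then $\sup_{t\in\mathcal T_k}\|t\theta\|\to0$ as $k\to\infty$. The torsion subgroup of $E_{\min}(\pi)$ is $\bigcup_k\frac1{d_k}\mathbb Z/\mathbb Z$.*

*Proof.* The first claim is continuity of the eigenfunction at $0$. For rational $\theta$, it forces $d_k\theta\in\mathbb Z$ for large $k$.

Conversely, the return time to $L_k^*$ is continuous on $L_k^*\cap I^*_{\min}$. It is divisible by $d_k$ along a dense orbit, hence everywhere. Let $\tau(y)\ge0$ be the first entry time of $y$ into $L_k^*$. Then $e^{-2\pi i\tau/d_k}$ is a continuous eigenfunction for $1/d_k$. ∎

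In the notation of (3), let $V$ be the set of letters occurring in the words $\chi^\ell(0)$. These words are the successive prefixes of the itinerary of $0$ under $F_{\pi_{k_0}}$, and their lengths tend to infinity because $0$ is not periodic. So $V$ is the set of cells visited by this orbit.

Let $W_V$ and $z$ be the restrictions of $W$ and $h_{k_0}$ to $V$. Let $P\in\mathbb Z[x]$ be the monic polynomial of least degree with $P(W_V)z=0$. All these objects are computed from $\pi$ in finitely many steps.

**Proposition 5.2.** *Only finitely many primes divide any of the numbers $d_k$. For a prime $p$, the $p$-adic odometer is a factor of $I^*_{\min}$ if and only if $P\equiv x^{\deg P}\pmod p$.*

*Proof* (compare [Du]). The number $d_{k_0+\ell p_0}$ is the gcd of the entries of the positive vector $W_V^\ell z$. Write $P=x^aP_1$ with $P_1(0)\ne0$. If a prime $p\nmid P_1(0)$ divides some $d_k$, then it divides $W_V^\ell z$ for all large $\ell$. Running the recurrence given by $P_1$ backwards shows that $p$ divides $W_V^az$. So only finitely many primes occur.

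By Lemma 5.1, the $p$-adic odometer is a factor exactly when $W_V^\ell z\to0$ $p$-adically. The lattice $\mathbb Z[W_V]z\cong\mathbb Z[x]/(P)$ has finite index in the group of integer points of its real span. So the condition says that $x^\ell\to0$ $p$-adically in $\mathbb Z[x]/(P)$. This holds exactly when $x$ is nilpotent in $\mathbb F_p[x]/(P)$. ∎

Lemma 5.1 and the first assertion of Proposition 5.2 prove Theorem B(1).

## 6. Proof of Theorem B(2)

### 6.1. Building blocks

For $u,v>0$ with $u+v<1$, let $T_{u,v}$ reverse the order of the three intervals
$$e=[0,u),\qquad f=[u,u+v),\qquad [u+v,1).$$
Write $F_{u,v}=\mathfrak a\circ T_{u,v}$, and put $\hat{\mathfrak a}(y)=\mathfrak a(1+y)$ for $y\in[-1,0)$. Then
$$F_{u,v}(x)=\hat{\mathfrak a}(x-u)\ \text{ on }e,\qquad F_{u,v}(x)=\hat{\mathfrak a}(x-2u-v)\ \text{ on }f .$$

We need two properties of $\hat{\mathfrak a}$. First, $\hat{\mathfrak a}(y/2)=\hat{\mathfrak a}(y)/2$. So if $w$ is a negative power of $2$, then
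$$F_{wu,wv}(wx)=wF_{u,v}(x)\qquad(0\le x<u+v).\tag{5}$$
Second, for $y\in[-1,-\frac14)$, the point $\hat{\mathfrak a}(y)$ is the unique point of $[\frac14,1)$ congruent to $y$ modulo $\frac34$.

Call a pair of integers $(c,s)\ne(1,0)$, with $c\ge1$ and $s\ge0$, a *block* if there is an integer $\kappa\ge1$ with
$$|3\kappa-c|<3,\qquad (s+1)\kappa\equiv1\pmod c .$$
To a block we attach the substitution and matrix
$$\beta:\quad e\mapsto ef^se,\quad f\mapsto ef^{s+c}e,\qquad\qquad M(c,s)=\begin{pmatrix}2&s\\2&s+c\end{pmatrix}.$$

**Lemma 6.1.** *For each block there is an affine map $\Phi:\mathbb R^2\to\mathbb R^2$ with rational coefficients such that the following holds for all sufficiently small $u',v'>0$.*

*The point $(u,v)=\Phi(u',v')$ satisfies $u>\frac14$, $v>0$ and $u+v<1$. Let $x\in[0,u'+v')$ lie in the interval $X\in\{e,f\}$ of $F_{u',v'}$. Then the $F_{u,v}$-itinerary of $x$ begins with $\beta(X)$, we have*
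$$F_{u,v}^{|\beta(X)|}(x)=F_{u',v'}(x),$$
*and all intermediate points lie in $[\frac14,1)$.*

*Proof.* Put $g=\frac3{4c}$ and $\bar u=\frac38-\frac12(\kappa-1)g$. The inequality $|3\kappa-c|<3$ says precisely that
$$\tfrac14<\bar u\qquad\text{and}\qquad\bar u+(c-1)g<1 .\tag{6}$$
With $\eta=(u'+v')/c$, define $\Phi$ by
$$u=\bar u+\tfrac12(u'-s\eta),\qquad v=(c-1)g+(s+1)\eta-u' .$$
The required inequalities for $u$ and $v$ follow from (6) and smallness. When $c=1$, positivity of $v$ follows instead from $v=su'+(s+1)v'$.

Modulo $\frac34$ we have
$$-2u\equiv(\kappa-1)g-u'+s\eta,\qquad -(2u+v)\equiv\kappa g-\eta .\tag{7}$$
For $0\le j\le s+c$, let $r_j\in\{0,\dots,c-1\}$ be the residue of $(j+1)\kappa-1$ modulo $c$, and put
$$\delta_j=x-u'+(s-j)\eta,\qquad x_j=u+r_jg+\delta_j .$$
By (6) and smallness, every $x_j$ lies in $(\frac14,1)$, and $x<u$. By (7) and the second property of $\hat{\mathfrak a}$, we have $F_{u,v}(x)=x_0$. For the same reason, $F_{u,v}(x_j)=x_{j+1}$ whenever $j<s+c$ and $x_j\in f$.

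We claim that $x_j<u+v$ for all $j$. If $r_j<c-1$, this follows from smallness. If $r_j=c-1$, then $c$ divides $j+1$. In this case the claim is equivalent to $x<(j+1)\eta$, which holds because $x<c\eta$.

Next, $x_j<u$ holds exactly when $r_j=0$ and $\delta_j<0$. The condition $r_j=0$ means $j\equiv s\pmod c$. For $j\le s-c$ we have $\delta_j\ge x+v'>0$, while
$$\delta_s=x-u',\qquad\delta_{s+c}=x-2u'-v'<0 .$$
So the first $j$ with $x_j\in e$ is $j=s$ if $x<u'$, and $j=s+c$ otherwise. For this $j$,
$$F_{u,v}(x_j)=\hat{\mathfrak a}(\delta_j)=F_{u',v'}(x).\qquad∎$$

**Lemma 6.2.** *Let $(c_i,s_i)_{i\ge1}$ be a periodic sequence of blocks in which some $s_i$ is positive. Define*
$$\binom{e_0}{f_0}=\binom11,\qquad\binom{e_i}{f_i}=M(c_i,s_i)\binom{e_{i-1}}{f_{i-1}} .$$
*There are rational numbers $u,v$ and an integer $N\ge2$ with the following property. For every $i$, the gaps between consecutive visits of the $F_{u,v}$-orbit of $0$ to $L_{iN}$ take exactly the values $e_i$ and $f_i$.*

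*Proof.* Let $\Phi_i$ and $\beta_i$ belong to the $i$-th block. Put $w=2^{-N}$ and
$$\Delta=\{(u,v):u\ge\tfrac14,\ v\ge0,\ u+v\le1\}.$$
For large $N$, each map $z\mapsto\Phi_i(wz)$ is a contraction of $\Delta$ into its interior. (When $c_i=1$, this uses $s_i\ge1$.) The composition over one period has a unique fixed point, which is rational. We obtain a periodic sequence of rational points in the interior of $\Delta$ with
$$(u_{i-1},v_{i-1})=\Phi_i(wu_i,wv_i).$$
We also take $N$ so large that Lemma 6.1 applies to every $(wu_i,wv_i)$. Write $F_i=F_{u_i,v_i}$.

By Lemma 6.1 and (5), if the first $t$ points of the $F_i$-orbit of $0$ lie in $e\cup f$, then so do the first $2t$ points of the $F_{i-1}$-orbit of $0$. The hypothesis holds for $t=1$ and every $i$. So all these orbits stay in $e\cup f$ forever.

Their itineraries $\omega_i$ satisfy $\omega_{i-1}=\beta_i(\omega_i)$. The $F_{i-1}$-orbit visits $[0,w)$ exactly at the beginnings of the words $\beta_i(X)$, and these visits form the $F_i$-orbit scaled by $w$.

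By induction, the gaps between visits of the $F_0$-orbit to $[0,w^i)$ are the lengths $|\beta_1\cdots\beta_i(X)|$, where $X$ runs through the letters of $\omega_i$. These lengths are $e_i$ and $f_i$. Both letters occur in $\omega_i$, because $s_j>0$ for some $j>i$ and every $\beta_j(f)$ contains both letters. Take $(u,v)=(u_0,v_0)$. ∎

### 6.2. Choosing the blocks

The pairs $(2,0)$, $(3,0)$ and $(1,s)$ with $s\ge1$ are blocks, with $\kappa=1$. Given $m$, we build one period of the sequence in four steps.

**Step 1.** For each odd prime $p\mid m$, let $\kappa$ be the integer nearest to $p/3$, so that $1\le\kappa\le p-2$. Choose an even $s\geq 0$ with $(s+1)\kappa\equiv1\pmod p$. Then $(p,s)$ is a block.

Since $(s+2)\kappa\equiv\kappa+1\not\equiv0\pmod p$, we can choose an even $t\ge2$ with $(s+2)t+3s+4\equiv0\pmod p$. Append the three blocks $(p,s),(1,t),(p,s)$. Modulo $p$,
$$M(p,s)M(1,t)M(p,s)\equiv\big((s+2)t+3s+4\big)\begin{pmatrix}2&s\\2&s\end{pmatrix}\equiv0 .$$

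**Step 2.** If $m$ is even, append $(2,0)$. Its matrix vanishes modulo $2$.

**Step 3.** Append a block $(1,s)$ with $s\in\{2,4,6\}$. If $3\mid m$, any choice will do. If $3\nmid m$, all earlier matrices are invertible modulo $3$, because $\det M(c,s)=2c$. We can then choose $s$ so that the new value $e_i=2e_{i-1}+sf_{i-1}$ is not divisible by $3$.

**Step 4.** Append copies of $(3,0)$, at least one. The matrix $M(3,0)$ has eigenvalues $2$ and $3$. So with enough copies, the product $P$ of all matrices in the period has an inverse of norm less than $1$.

We now find the primes that divide $\gcd(e_i,f_i)$.

* If $p\mid m$, then $P\equiv0\pmod p$. So $p^\ell$ divides $e_i$ and $f_i$ after $\ell$ periods.
* If $p\nmid6m$, all the matrices are invertible modulo $p$. So $p$ never divides the gcd.
* If $m$ is odd, then $s+c$ is odd for every block used. So $f_i$ is always odd.
* If $3\nmid m$, then after one period $(e_i,f_i)\equiv\pm(1,1)\pmod3$, by Steps 3 and 4. By linearity this holds after every period. So $3$ never divides the gcd.

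Consequently
$$\bigcup_i\frac1{\gcd(e_i,f_i)}\,\mathbb Z=\mathbb Z[1/m].\tag{8}$$

Take $u,v,N$ from Lemma 6.2. Since $u$ and $v$ are rational, $T_{u,v}=R_\sigma$ for some permutation $\sigma$. If $n=1$, put $\pi=\sigma$ and $k=0$. Otherwise choose $k$ with $2^k\ge n$, and obtain $\pi$ from Lemma 2.1 with all heights equal to $n$.

The gaps between visits of the $F_\pi$-orbit of $0$ to $L_{k+iN}$ are $ne_i$ and $nf_i$. By Lemma 5.1 and (8), the torsion subgroup of $E_{\min}(\pi)$ is $\Gamma_{n,m}$.

Finally, let $\theta\in E_{\min}(\pi)$. Lemma 5.1 gives $n\theta P^\ell\binom11\to0$ modulo $\mathbb Z^2$. By Lemma 3.2, $\theta$ is rational. Hence $E_{\min}(\pi)=\Gamma_{n,m}$. ∎

## 7. Proof of Theorem C

**The towers.** Let $\mathcal P_0$ be the partition of $I$ into the $d$ intervals of $T$. Let $\Sigma$ consist of its $d-1$ interior endpoints and the point $T^{-1}(\frac12)$. The map $G_1$ translates each interval cut out by $\Sigma$ either into $L_1$ or into its complement.

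Cut $L_1$ at every point whose $G_1$-orbit meets $\Sigma$ before returning to $L_1$, counting time $0$. Distinct points of $L_1$ have disjoint excursions, so there are at most $d$ cuts. Each resulting interval moves by translations through a fixed sequence of intervals of $\mathcal P_0$ until it returns. This gives a partition $\mathcal P_1$ of $L_1$ into at most $d+1$ intervals.

Repeating this for $T_1,T_2,\dots$ gives partitions $\mathcal P_k$ of $L_k$ into at most $d+k$ intervals. Over each $J\in\mathcal P_k$ stands a first-return tower for $F=F_T$, whose floors are translates of $J$. Each tower of level $k+1$ runs through a fixed sequence of towers of level $k$.

Let $Y_k$ be the union of the floors of level $k$. It is $G_k$-invariant and contains $L_k$. By (2), $F=G_k$ on $I\setminus Y_k$. This proves (1). Since $F$ is injective, it also shows that $F(Y)\subset Y$.

**The diagram.** Take $\mathcal P_k$ as the vertex set of level $k$, and join a root to each vertex of level $0$. The incoming edges of $J\in\mathcal P_{k+1}$ record, in order, the towers of level $k$ through which the tower over $J$ runs. Delete the vertices that lie on no infinite path. Infinite paths then correspond to nested sequences $(K_k)$, where $K_k$ is a floor of level $k$.

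For $x\in Y$, let $\psi(x)$ be the sequence of floors containing $x$. The map $\psi$ is Borel. It is injective because $\lambda(K_k)\le2^{-k}$. A nested sequence of floors has empty intersection only if its right endpoints are eventually constant, and that endpoint determines the sequence. So $\psi$ omits only countably many paths.

A path is minimal exactly when $K_k\subset L_k$ for all $k$. This forces $0\in K_k$ for all $k$, so $\psi(0)$ is the only minimal path.

A path is maximal exactly when every $K_k$ is a top floor. The $T$-images of the top floors of level $k$ partition $[1-2^{-k},1)$ into intervals. Along a maximal path, nesting forces every $T(K_k)$ to have right endpoint $1$. So there is at most one maximal path, and one exists by compactness. By [HPS], the successor map, extended by sending the maximal path to the minimal one, is a homeomorphism.

If $x\in Y$, then $T(x)<1-2^{-k}$ for large $k$. For these $k$, the point $F(x)$ lies one floor above $x$ in the same tower. Hence $\psi(F(x))$ is the successor of $\psi(x)$.

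Every forward orbit of paths meets each of the clopen sets $\{K_k\subset L_k\}$, and these sets shrink to $\psi(0)$. So every nonempty closed invariant set contains $\psi(0)$, and the minimal set is unique. The orbit of $0$ is infinite, because $F$ is injective and $0\notin F(I)$. Hence there are no periodic paths. This proves (2).

**Irrational rotations.** For (3) we use Keane's endpoint argument [Ke]. Regard $I$ as a circle and write $G=G_k$. Then
$$G^t(x)-x\in t\alpha+\mathbb Q,$$
so $G$ has no periodic points. Also, $G^{-1}$ is a rotation near every irrational point.

Suppose that $Z=I\setminus Y_k$ is nonempty. It is not the whole circle, so the set $\mathcal E$ of left endpoints of its components is finite and nonempty. Since $Z$ is $G$-invariant, an irrational point $y$ lies in $\mathcal E$ if and only if $G^{-1}y$ does.

As $G$ has no periodic points, there are $x$ and $t\ge0$ such that $x,\dots,G^tx\in\mathcal E$, while $G^{-1}x\notin\mathcal E$ and $G^{t+1}x\notin\mathcal E$. Then $x$ and $G^{t+1}x$ are both rational. This gives $(t+1)\alpha\in\mathbb Q$, a contradiction. So $Y_k=I$ for every $k$. ∎
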